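# Distribution of the occupation time of scaled Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability density of the mean magnetization $M=\int_0^1dt\,\operatorname{sign}y_t$ of the Gaussian Markov process $y_t=B(t^{2\alpha})$, for every $\alpha>0$. The moments of $M$ are known recursively, and De Smedt, Godrèche and Luck found an integral equation for its density, which they left unsolved. We show that this equation becomes of Volterra type in the complex plane. As a result the density is analytic, and is the sum of an explicit, geometrically convergent series. We then obtain the amplitude of the persistence tail for all $\alpha$, up to a factor that increases from $1/\sqrt\pi$ to $1$. We also find the large-$\alpha$ form of the density, prefactor included, uniformly up to the edges. Finally, the density is proved to be unimodal for $\alpha\ge2$, and to have off-centre maxima for $\alpha$ slightly above $1$.

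## 1 Introduction

Let $B$ be standard Brownian motion started at the origin, and let $\alpha>0$. The process
$$y_t=B(t^{2\alpha})\tag{1.1}$$
is known as scaled Brownian motion. It is Gaussian, Markovian and self-similar, with persistence exponent $\alpha$. The fraction of time that it spends on the positive side is $(1+M)/2$, where
$$M=\int_0^1dt\,\operatorname{sign}y_t\tag{1.2}$$
is the mean magnetization. By scaling, nothing is lost by stopping at time $1$.

Distributions of this kind were put forward in [1, 2] as a refinement of the persistence exponent. For $\alpha=\frac12$, the density $f_M$ is Lévy's arcsine law [3]. Dhar and Majumdar [4] studied the whole family (1.1) and gave a recursion for the moments of $M$. De Smedt, Godrèche and Luck [5] rederived this recursion and recast it as an integral equation. From that equation they extracted the estimates
$$f_M(m)\approx C\,(1-m^2)^{\alpha-1}\qquad(m\to\pm1),\tag{1.3}$$
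$$f_M(m)\sim e^{-\alpha S(m)},\qquad C\sim e^{G\alpha}\qquad(\alpha\to\infty).\tag{1.4}$$
The estimates (1.4) rest on an ansatz and have only exponential accuracy. The function $S$, the constant $G\approx0.6547$ and the amplitude $C$ were evaluated numerically. To our knowledge, no formula for $f_M$ has been published for any $\alpha\neq\frac12$. The recent study [6] treats the first two moments.

Two other lines of work are close to ours. Baxter and Williams [7] characterized discounted occupation times by symmetry properties, and related their large deviations to those of ordinary time averages. Baxter [8] took this theory further. Majumdar and Bray [9] found the eigenvalue equation that governs the time average of the sign of an Ornstein–Uhlenbeck process. The exponential order of our large-$\alpha$ results should be credited to these works and to [5].

In the present work we solve the integral equation, and sharpen both (1.3) and (1.4).

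We first establish the basic identities (section 2). We then prove that, for every $\alpha$, the density is holomorphic in a domain containing the unit disc, and is given by the series (3.6) (section 3). This is our main result. It is checked against the arcsine law in section 4.

After some spectral preliminaries (section 5), we obtain the formula (6.8) for $C$, with two-sided bounds that hold for all $\alpha$ and have optimal constants (section 6). We next prove the uniform asymptotic formula (7.2) for the density (section 7).

We finally show that $f_M$ is unimodal for $\alpha\ge2$, but not for $\alpha$ slightly above $1$ (section 8), and compare our results with those of [5] (section 9). Two technical proofs are placed in the appendices.

## 2 Basic identities

The process $Y_\tau=e^{\tau}B(e^{-2\tau})$ is the stationary Ornstein–Uhlenbeck process with generator $L=\partial_y^2-y\partial_y$. Write $\sigma(y)=\operatorname{sign}y$ and $\sigma_T=\sigma(Y_{\alpha T})$. Setting $t=e^{-T}$ in (1.2), we have $M=M_0$, where
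$$M_T=\int_0^\infty dT'\,e^{-T'}\sigma_{T+T'},\qquad \frac{dM_T}{dT}=M_T-\sigma_T.\tag{2.1}$$

Let $Z$ have the law of $M$ given $Y_0=0$. This law is symmetric. Let $H$ be the last zero of $y_t$ before time $1$. Since $H^{2\alpha}$ obeys the arcsine law,
$$f_H(h)=\frac{2\alpha}{\pi}\frac{h^{\alpha-1}}{\sqrt{1-h^{2\alpha}}},\qquad h_k=\langle H^k\rangle=\frac{\Gamma\big(\frac k{2\alpha}+\frac12\big)}{\sqrt\pi\,\Gamma\big(\frac k{2\alpha}+1\big)}.\tag{2.2}$$
The strong Markov property at the first zero of $Y$ gives
$$M=\sigma_0+H(Z-\sigma_0),\tag{2.3}$$
with $\sigma_0$, $H$ and $Z$ independent.

As $M_T$ is stationary, (2.1) implies $\langle F'(M)(M-\sigma_0)\rangle=0$ for every polynomial $F$. Hence $\langle\sigma_0\,|\,M\rangle=M$, an identity of a type known from Pitman and Yor [10]. Combining it with (2.3), we get, for bounded $F$,
$$\big\langle(1\pm M)F(M)\big\rangle=\big\langle F\big(\pm1+H(Z\mp1)\big)\big\rangle.\tag{2.4}$$

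Put $X=(1+Z)/2$ and $\xi=HX$. By (2.4), the law of $\xi$, weighted by $\xi$, is symmetric about $\frac12$. The law of $X$ has the same symmetry. These two conditions are the integral equation of [5, section 6].

Let $x_k=\langle X^k\rangle$ and $\mathcal B(x_k)=\sum_{j=0}^k\binom kj(-1)^jx_j$. The two symmetries give
$$x_k=\mathcal B(x_k),\qquad kh_kx_k=-\mathcal B(kh_kx_k).\tag{2.5}$$
The first relation for $k$ odd, and the second for $k$ even, determine the $x_k$ one after the other. For $k$ even we then have $\langle M^k\rangle=\mathcal B(2^kh_kx_k)$. This is the recursion of [4, 5]. It begins with
$$\langle M^2\rangle=1-h_1,\qquad\langle M^4\rangle=1+2h_3-3h_1h_3/h_2.\tag{2.6}$$

## 3 Solution of the integral equation

### 3.1 Passing to the complex plane

On the real interval, the integral equation couples each point to both edges. This difficulty disappears for the Stieltjes transforms
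$$R(z)=\Big\langle\frac1{z-Z}\Big\rangle,\qquad W(z)=\Big\langle\frac1{z-M}\Big\rangle.$$
For $z$ in the upper half-plane $\mathbb H$, define
$$I_\pm(z)=\frac{2\alpha}\pi\int_z^\infty dx\,R(x)\,g\Big(\ln\frac{x\mp1}{z\mp1}\Big),\qquad g(\ell)=\frac{e^{-\alpha\ell}}{\sqrt{1-e^{-2\alpha\ell}}}.\tag{3.1}$$
The integral runs along the ray $x=\pm1+(z\mp1)/h$, with $0<h\le1$.

Take $F(m)=1/(z-m)$ in (2.4). The left side is $(1\pm z)W(z)\mp1$. By (2.2), the right side is $I_\pm(z)/(z\mp1)$. Therefore
$$(z^2-1)W(z)=z-1+I_+(z),\tag{3.2}$$
$$I_+(z)+I_-(z)=2.\tag{3.3}$$

Equation (3.3) involves only values of $R$ above the point $z$. It is thus a Volterra equation, which can be integrated downward from infinity. The integration can be carried through the cut $(-1,1)$, into the lens
$$V=\{z:\ |z-1|<2,\ |z+1|<2\}.$$
More precisely, the following is proved in Appendix A.

**Property A.** *For every $\alpha>0$, the functions $R$ and $I_\pm$ extend holomorphically from $\mathbb H$ to $\mathbb H\cup V$.*

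By (3.2), $W$ has such an extension too, which we call $W_+$. The law of $M$ has no atom at $\pm1$, because $Y$ takes both signs. By Stieltjes inversion, $M$ therefore has a density on $(-1,1)$, and this density is the restriction of
$$f_M(z)=\frac{i}{2\pi}\Big(W_+(z)-\overline{W_+(\bar z)}\Big).$$
*The density is thus holomorphic in $V$.* Since $V$ contains the unit disc, the Taylor series of $f_M$ at the origin converges on the whole interval.

### 3.2 A convergent series for the density

The moments give the expansion $W(z)=\sum_k\langle M^{2k}\rangle z^{-2k-1}$, which diverges on the cut. Property A allows us to resum it by the classical device of a conformal change of variable.

The variable $\zeta=\ln\frac{z+1}{z-1}$ maps the sphere, cut along $[-1,1]$, onto the strip $|\operatorname{Im}\zeta|<\pi$. Crossing either side of the cut into a half of the unit disc adds a strip of width $\pi/2$. Hence $W$ is holomorphic for $|\operatorname{Im}\zeta|<3\pi/2$.

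This wider strip is mapped onto the disc $|w|<1$ by $w=\tanh(\zeta/6)$, and we have
$$\frac1z=\tanh\frac\zeta2=w\,\frac{3+w^2}{1+3w^2}.$$
It follows that $W=\sum_nb_nw^{2n+1}$ in the whole disc $|w|<1$, where the $b_n$ are defined by
$$\sum_{n\ge0}b_nt^n=\sum_{k\ge0}\langle M^{2k}\rangle\,t^k\Big(\frac{3+t}{1+3t}\Big)^{2k+1}.\tag{3.4}$$
Each $b_n$ is a combination of $1,\langle M^2\rangle,\dots,\langle M^{2n}\rangle$ with integer coefficients that do not depend on $\alpha$. It is therefore a rational function of the Gamma ratios $h_k$. For instance,
$$b_0=3,\qquad b_1=19-27h_1,\qquad b_2=51+216h_1+486h_3-729\,\frac{h_1h_3}{h_2}.\tag{3.5}$$

The point $z=m-i0$ corresponds to $\zeta=\ln\frac{1+m}{1-m}+i\pi$, which lies inside the wider strip. We conclude that, *for every $\alpha>0$ and every $-1<m<1$,*
$$\boxed{\,f_M(m)=\frac1\pi\operatorname{Im}\sum_{n\ge0}b_n\,w(m)^{2n+1},\qquad w(m)=\tanh\Big(\frac16\ln\frac{1+m}{1-m}+\frac{i\pi}6\Big).}\tag{3.6}$$

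Here $|w(m)|<1$ and $\limsup|b_n|^{1/n}\le1$. The error after $n$ terms is thus $O(\vartheta^n)$ for any $\vartheta>|w(m)|^2$, and this bound on the rate is the same for all $\alpha$. At the centre we have $w(0)=i/\sqrt3$, so that
$$f_M(0)=\frac1{\pi\sqrt3}\sum_{n\ge0}\frac{(-1)^nb_n}{3^n}.$$

## 4 The case $\alpha=\frac12$

For the arcsine law,
$$W=\frac1{\sqrt{z^2-1}}=\frac{3w+w^3}{(1-w^2)^{3/2}}=3w+\frac{11}2w^3+\frac{57}8w^5+\cdots$$
The same coefficients come out of (3.5), with $h_1=\frac12$, $h_2=\frac38$ and $h_3=\frac5{16}$. At $w=i/\sqrt3$ the sum equals $i$, and we recover $f_M(0)=1/\pi$.

## 5 The process in a constant field

The series (3.6) converges slowly near the edges. To study the edges, and the limit of large $\alpha$, we shall view the weight $e^{-T}$ in (2.1) as a varying field. This section collects what we need about a constant field.

### 5.1 The ground state

Let $\gamma$ be the standard Gaussian density, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\gamma)$. For $\lambda\ge0$, the operator $A=L+\lambda\sigma$ is self-adjoint. Its spectrum is discrete and simple, and its eigenvalues and eigenfunctions are analytic in $\lambda$. Let $\Lambda>\Lambda_1$ be the two largest eigenvalues, and $\chi>0$ the normalized ground state. Primes denote derivatives with respect to $\lambda$.

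On the positive half-line, the square-integrable solution of $Le_s=2se_s$ with $e_s(0)=1$ is $e_s(y)=e^{y^2/4}D_{-2s}(y)/D_{-2s}(0)$, where $D$ is the parabolic cylinder function. It is positive for $s>-\frac12$, and
$$\partial_ye_s(0)=-\sqrt2\,\varphi(s),\qquad\varphi(s)=\frac{\Gamma(s+\frac12)}{\Gamma(s)}.$$
Green's formula gives
$$\int_0^\infty dy\,\gamma\,e_se_t=\frac{\varphi(s)-\varphi(t)}{2\sqrt\pi\,(s-t)}.\tag{5.1}$$
In particular $\varphi$ is increasing on $(-\frac12,\infty)$, where it takes all real values.

The ground state is proportional to $e_u(-y)$ for $y<0$, and to $e_v(y)$ for $y>0$. Matching derivatives at the origin gives the equation of [9]:
$$\varphi(u)+\varphi(v)=0,\qquad u-v=\lambda,\qquad\Lambda=u+v,\tag{5.2}$$
with $u\ge0\ge v>-\frac12$. From (5.1), and $e_0=1$, we also get
$$p(\lambda)=(1,\chi)=\frac{\varphi(u)/u+\varphi(v)/v}{\Big[2\sqrt\pi\big(\frac{d\varphi}{ds}(u)+\frac{d\varphi}{ds}(v)\big)\Big]^{1/2}}.\tag{5.3}$$

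As $\lambda\to0$, we have $\Lambda\approx\lambda^2\ln2$. As $\lambda\to\infty$, we have $\varphi(u)\approx\sqrt u$ and $\varphi(v)\approx-1/\big(2\sqrt\pi(v+\frac12)\big)$, whence
$$v+\tfrac12\approx(4\pi\lambda)^{-1/2},\qquad v'=O(\lambda^{-3/2}),\qquad p\to\pi^{-1/2}.\tag{5.4}$$

As in [7], we introduce
$$K(\lambda)=\int_0^\lambda\frac{dt}t\,\Lambda(t),\tag{5.5}$$
and we extend $K$ and $p$ to even functions. Since $\Lambda'=(\chi,\sigma\chi)$, we have
$$\lambda^2K''=\lambda\Lambda'-\Lambda=\|\partial_y\chi\|^2 .$$
Also $\lambda\Lambda'-\Lambda=2\lambda v'-2v$. The function $(1+\lambda)^2K''$ is therefore continuous and positive, equal to $\ln2$ at the origin, and tends to $1$ at infinity.

Inserting $\Lambda=\lambda+2v$ in (5.5) and integrating by parts, we find
$$K(\lambda)=\lambda-\ln\lambda+G-1+\ln2+o(1)\qquad(\lambda\to\infty),\tag{5.6}$$
where
$$G=1-\ln2+2\int_{-1/2}^0dv\,\ln\Big(\varphi^{-1}\big(-\varphi(v)\big)-v\Big).\tag{5.7}$$

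### 5.2 Three properties

**The gap.** For all $\lambda\ge0$,
$$\Lambda-\Lambda_1\ge\tfrac12.\tag{5.8}$$
Indeed, $(f,Lf)\le-\|f\|^2$ whenever $f(0)=0$, so that $\Lambda_1\le\lambda-1$ by the minimax principle. There are two cases.

- If $\Lambda_1\le-\lambda$, adding the two inequalities gives $\Lambda_1\le-\frac12$, while $\Lambda\ge(1,A1)=0$.
- If $\Lambda_1>-\lambda$, the matching condition for $\Lambda_1$ requires $\varphi(v_1)<0$, where $v_1=(\Lambda_1-\lambda)/2\le-\frac12$. As $\varphi\ge0$ on $[-1,-\frac12)$, this forces $v_1<-1$. Hence $\Lambda_1<\lambda-2<\Lambda-1$.

**The velocity of the ground state.** Let $\eta=\lambda\chi'$, which is orthogonal to $\chi$. Then
$$\|\eta\|^2\le12\,\lambda|v'|.\tag{5.9}$$
To see this, let $1_-$ be the indicator of $y<0$, and set
$$\mathcal E(f)=(f,(\Lambda-A)f)=\|\partial_yf\|^2+2v\|f\|^2+2\lambda\|1_-f\|^2.$$
Differentiating $A\chi=\Lambda\chi$ gives $\mathcal E(\eta)=-2\lambda(\eta,1_-\chi)$ and $\|1_-\chi\|^2=|v'|$. By (5.8), we have $\|\eta\|^2\le2\mathcal E(\eta)$, and so
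$$2\lambda\|1_-\eta\|^2\le\mathcal E(\eta)+\|\eta\|^2\le3\mathcal E(\eta).$$
The Cauchy–Schwarz inequality now yields $\mathcal E(\eta)\le6\lambda|v'|$, whence (5.9).

As a function of $T=\ln\lambda$, the norm $\|\eta\|$ therefore decays exponentially at both ends, and $\int dT\,\|\eta\|^2\le6$.

**Ordering.** If $\tilde\lambda>\lambda$, the ratio $\tilde\chi/\chi$ of the two ground states increases with $y$. Indeed, the Wronskian $\gamma(\chi\partial_y\tilde\chi-\tilde\chi\partial_y\chi)$ vanishes at $\pm\infty$. Its derivative is $2(\tilde u-u)\gamma\chi\tilde\chi>0$ for $y<0$, and $2(\tilde v-v)\gamma\chi\tilde\chi<0$ for $y>0$. The Wronskian is therefore positive.

In particular $1/\chi$ is nonincreasing in $y$. Chebyshev's inequality for monotone functions, under the probability measure $\chi^2\gamma$, then gives $p(\tilde\lambda)\le p(\lambda)\,(\chi,\tilde\chi)\le p(\lambda)$. Thus $\pi^{-1/2}\le p\le1$.

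## 6 The amplitude in the persistence region

### 6.1 Adiabatic estimate

By (2.1), $M^n=n\int_0^\infty dT\,e^{-nT}\sigma_TM_T^{n-1}$. The conditional moments $m_n(y)=\langle M^n|Y_0=y\rangle$ therefore obey $(n-\alpha L)m_n=n\sigma m_{n-1}$. Summing over $n$, the entire function $\Psi(z,y)=\langle e^{zM}|Y_0=y\rangle$ satisfies
$$z\partial_z\Psi=(\alpha L+z\sigma)\Psi.\tag{6.1}$$

Set $\psi=e^{-\alpha K(\lambda)}\Psi(\alpha\lambda,\cdot)$, and let a dot denote the derivative with respect to $T=\ln\lambda$. Then
$$\dot\psi=\alpha(A-\Lambda)\psi,\qquad\psi\to1\quad(T\to-\infty).\tag{6.2}$$
In particular $\|\psi\|\le1$. Equation (6.2) is the setting of adiabatic theorems for contracting evolutions [11]. Here (5.8) and (5.9) will give estimates that are uniform on the whole $T$ axis.

Write $\psi=c\chi+\rho$, with $\rho\perp\chi$. We have $0\le c\le1$, and
$$\dot c=(\eta,\rho),\qquad\frac12\frac d{dT}\|\rho\|^2=-\alpha\mathcal E(\rho)-c(\eta,\rho)\le-\frac\alpha2\|\rho\|^2+\|\eta\|\,\|\rho\|.$$
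Hence
$$\|\rho(T)\|\le\int_{-\infty}^TdT_1\,e^{-\alpha(T-T_1)/2}\|\eta(T_1)\|.$$
Thus $\|\rho\|=O(1/\alpha)$ uniformly in $T$, and $\rho\to0$ as $T\to\infty$ at fixed $\alpha$. By Young's convolution inequality,
$$1-c\le\int dT\,\|\eta\|\,\|\rho\|\le\frac{12}\alpha.\tag{6.3}$$
The limit $r(\alpha)=\lim_{\lambda\to\infty}c$ exists, because $\|\eta\|$ is integrable. Since $(1,\psi)=cp+(1,\rho)$, we obtain
$$e^{-\alpha K(\lambda)}\langle e^{\alpha\lambda M}\rangle=p(\lambda)+O(1/\alpha),\quad\text{uniformly in }\lambda,\tag{6.4}$$
$$\lim_{\lambda\to\infty}e^{-\alpha K(\lambda)}\langle e^{\alpha\lambda M}\rangle=\frac{r(\alpha)}{\sqrt\pi}.\tag{6.5}$$

### 6.2 Bounds valid for all $\alpha$

We now show that $c$ is nondecreasing in $\alpha$. Approximate the field in (6.2) by a step function, with values $0=\lambda_0<\lambda_1<\dots<\lambda_n=\lambda$ and durations $t_j$ independent of $\alpha$. The operator $A-\Lambda-L$ is bounded, norm-continuous in $\lambda$, and $O(\lambda)$ near the origin. By Duhamel's formula, $\psi$ is therefore a limit of products $U_n\cdots U_11$, where $U_j=\exp\big(\alpha t_j(A-\Lambda)\big)$ is taken at the field $\lambda_j$. Let $\chi_j$ be the ground state at that field.

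The operator $\chi_j^{-1}U_j\chi_j$ is the transition operator of a diffusion on the line. It therefore preserves positivity and monotonicity. Define
$$F_j=\chi_j^{-1}U_j\cdots U_11,\qquad\tilde F_j=\chi_j^{-1}U_{j+1}\cdots U_n\chi_n.$$
By induction, using the ordering of the ground states, $F_j$ is positive and nonincreasing in $y$, while $\tilde F_j$ is positive and nondecreasing. Hence
$$\frac\partial{\partial t_j}(\chi_n,U_n\cdots U_11)=-\alpha\int dy\,\gamma\,\chi_j^2\,\partial_y\tilde F_j\,\partial_yF_j\ge0.$$
Increasing $\alpha$ increases every product $\alpha t_j$. So $c$ is nondecreasing in $\alpha$, and is at least its value $p(\lambda)$ at $\alpha=0$.

The same induction shows that $\psi/\chi$ is nonincreasing in $y$. Chebyshev's inequality then gives $(1,\psi)\ge pc\ge p^2$. Therefore, *for all $\alpha>0$ and all real $\lambda$,*
$$\frac1\pi\,e^{\alpha K(\lambda)}\le\langle e^{\alpha\lambda M}\rangle\le e^{\alpha K(\lambda)}.\tag{6.6}$$

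Finally, $|r(\alpha)-c|\le\int_{\ln\lambda}^\infty dT\,\|\eta\|$ for every $\alpha$, while $c\to p(\lambda)$ as $\alpha\to0$ at fixed $\lambda$. Thus $r(\alpha)\to\pi^{-1/2}$ as $\alpha\to0$.

### 6.3 The amplitude

Equations (5.6) and (6.5) give
$$\langle e^{-a(1-M)}\rangle\approx\frac{r(\alpha)}{\sqrt\pi}\,\big(2\alpha e^{G-1}\big)^\alpha a^{-\alpha}\qquad(a\to\infty).$$
By Karamata's Tauberian theorem [12, XIII.5], a Laplace transform equivalent to $ba^{-\alpha}$ corresponds to a distribution function equivalent to $b\varepsilon^\alpha/\Gamma(\alpha+1)$. Hence
$$\mathcal P(M>1-\varepsilon)\approx C\,\frac{2^{\alpha-1}\varepsilon^\alpha}\alpha\qquad(\varepsilon\to0).\tag{6.7}$$
This is the integrated form of (1.3). *For every $\alpha>0$, the amplitude is*
$$\boxed{\,C=\frac2{\sqrt\pi}\,\frac{(\alpha/e)^\alpha}{\Gamma(\alpha)}\,e^{G\alpha}\,r(\alpha),}\tag{6.8}$$
*where $G$ is given by (5.7), and $r$ is a nondecreasing function with*
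$$\lim_{\alpha\to0}r(\alpha)=\frac1{\sqrt\pi},\qquad1-\frac{12}\alpha\le r(\alpha)\le1.\tag{6.9}$$

## 7 Uniform asymptotics for large values of $\alpha$

The derivative $K'=\Lambda/\lambda$ increases from $-1$ to $1$. For $-1<m<1$, define $\lambda$ and $S$ by
$$m=K'(\lambda),\qquad S(m)=\lambda m-K(\lambda).$$
By symmetry we may take $\lambda\ge0$. We tilt the law of $M$ by $e^{\alpha\lambda M}$ and prove a local limit theorem, following the usual route to sharp large deviations [13]. Under the tilted law, consider
$$\Xi=(M-m)\sqrt{\alpha/K''(\lambda)}.$$
Let $\alpha\to\infty$, with $\lambda$ depending on $\alpha$ in an arbitrary way.

For fixed real $t$, put $\varepsilon=t/\sqrt{\alpha K''(\lambda)}$, so that $\varepsilon=O\big((1+\lambda)/\sqrt\alpha\big)$. By (6.4),
$$\langle e^{t\Xi}\rangle_{\rm tilted}=\frac{p(\lambda+\varepsilon)+o(1)}{p(\lambda)+o(1)}\,\exp\Big(\alpha\big[K(\lambda+\varepsilon)-K(\lambda)-\varepsilon K'(\lambda)\big]\Big).$$
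Both $p$ and $(1+|\lambda|)^2K''$ are continuous and positive, with positive limits at infinity. The right side therefore tends to $e^{t^2/2}$, and $\Xi$ converges in law to a standard Gaussian variable.

To pass to densities we use the following bound, proved in Appendix B.

**Property B.** *There are constants $a_1,a_2,a_3>0$ such that, for all $\alpha>0$, $\lambda\ge0$ and real $k$,*
$$\big|\langle e^{\alpha(\lambda+ik)M}\rangle\big|\le a_1\,e^{\alpha K(\lambda)}\Big(1+\frac{a_2k^2}{(1+\lambda)^2}\Big)^{-a_3\alpha}.\tag{7.1}$$

Take $k=t/\sqrt{\alpha K''(\lambda)}$ and use (6.6). For some $a_4>0$, and for $a_3\alpha\ge1$, the characteristic function of $\Xi$ is bounded in modulus by
$$\pi a_1\big(1+a_4t^2/\alpha\big)^{-a_3\alpha}\le\frac{\pi a_1}{1+a_3a_4t^2}.$$
By Fourier inversion and dominated convergence, the density of $\Xi$ at the origin tends to $1/\sqrt{2\pi}$.

We undo the tilt and apply (6.4) once more. Since $\lambda$ was arbitrary, we find that, *as $\alpha\to\infty$, uniformly for $-1<m<1$,*
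$$\boxed{\,f_M(m)=\big(1+o(1)\big)\,p(\lambda)\sqrt{\frac\alpha{2\pi K''(\lambda)}}\;e^{-\alpha S(m)}.}\tag{7.2}$$
All the ingredients are given by (5.2), (5.3) and (5.5).

At $m=0$, the right side reduces to $\sqrt{\alpha/(2\pi\ln2)}$. As $m\to1$, we have $1-m\approx1/\lambda$, and (5.6) gives
$$S(m)=-\ln(1-m^2)-G+o(1).\tag{7.3}$$
Formula (7.2) then reproduces (1.3), with $C\approx(\sqrt{2\alpha}/\pi)\,e^{G\alpha}$, in agreement with (6.8).

## 8 Shape of the distribution

In the picture proposed in [2] and discussed in [4, 5], the density is U-shaped when the persistence exponent is below $1$, and has a single central peak when it is above $1$. We show that, for the process (1.1), the central peak does prevail, but not immediately.

We call a symmetric law unimodal if it is a mixture of uniform laws on intervals $[-a,a]$, with $a\ge0$. By Khinchine's theorem [12, V.9], this means that its density is nonincreasing in $|m|$, apart from a possible atom at the origin. This class is closed under weak limits.

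### 8.1 A map that preserves unimodality

Let $Z_0$ be symmetric and unimodal on $[-1,1]$, and let $\epsilon=\pm1$ be a fair sign. Let $F\in(0,1)$ have a density of the form $h\,j(h)$, with $j$ nondecreasing. If these three variables are independent, then
$$\epsilon+F(Z_0-\epsilon)\ \text{ is symmetric and unimodal.}\tag{8.1}$$

It suffices to treat the case where $Z_0$ is uniform on $[-a,a]$, with $0<a<1$. Put $J(t)=\int_0^{\min(t,1)}dh\,j(h)$. For $m\ge0$, the density of the variable (8.1) is $1/(4a)$ times
$$\begin{cases}2J(1)-J\Big(\dfrac{1-m}{1+a}\Big)-J\Big(\dfrac{1+m}{1+a}\Big)&(0\le m\le a),\\[3mm]J\Big(\dfrac{1-m}{1-a}\Big)-J\Big(\dfrac{1-m}{1+a}\Big)&(a\le m\le1).\end{cases}$$
The two expressions agree at $m=a$. Both are nonincreasing in $m$, because $J$ is increasing and convex on $[0,1]$.

### 8.2 The range $\alpha\ge2$

Let $F_n$ have a density proportional to $\min\big(nh,\ h^{\alpha-1}(1-h^{2\alpha})^{-3/2}\big)$. For $\alpha\ge2$ it meets the condition of section 8.1. The map (8.1) is a contraction, so its iterates, started from $Z_0=0$, converge in law to a fixed point $Z_n$. This fixed point is symmetric and unimodal.

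Let $x_k$ denote for the moment the moments of $(1+Z_n)/2$, and let $f_k=\langle F_n^k\rangle$. Symmetry and the fixed-point equation give $x_k=\mathcal B(x_k)$ and $2x_k=f_kx_k+\mathcal B(f_kx_k)$. Hence
$$(1-f_k)x_k=-\mathcal B\big((1-f_k)x_k\big).$$
This is (2.5), with $1-f_k$ in place of $kh_k$.

Up to a factor independent of $k$, the quantity $1-f_k$ converges, as $n\to\infty$, to
$$\int_0^1dh\,\frac{(1-h^k)\,h^{\alpha-1}}{(1-h^{2\alpha})^{3/2}}=\frac\pi{2\alpha^2}\,kh_k,$$
where the equality follows by integrating by parts. All the moments of $Z_n$ thus converge to those of $Z$, and $Z$ is unimodal.

For $\alpha\ge2$, the ratio $f_H(h)/h$ is nondecreasing as well. By (2.3) and (8.1), $M$ is unimodal. Its density is analytic, and is not constant, by (6.7). Therefore, *for $\alpha\ge2$, the density $f_M$ is strictly decreasing in $|m|$.* In this range, monotonicity also turns (6.7) into the pointwise law (1.3).

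### 8.3 The vicinity of $\alpha=1$

A symmetric unimodal law on $[-1,1]$ has variance at most $\frac13$. Now $\langle M^2\rangle=1-h_1$ decreases with $\alpha$, and equals $1-2/\pi>\frac13$ at $\alpha=1$. Let $\alpha_*\approx1.17$ be the root of $h_1=\frac23$. For $\alpha<\alpha_*$, there must be points $0<m_1<m_2<1$ with $f_M(m_1)<f_M(m_2)$.

If moreover $\alpha>1$, then (6.7) shows that $f_M$ takes arbitrarily small values near $m=1$. Hence, *for $1<\alpha<\alpha_*$, the density has local maxima at two points $\pm m_0$ with $0<m_0<1$.* It is neither U-shaped nor unimodal.

## 9 Comparison with the work of De Smedt, Godrèche and Luck

In [5, section 9], the rate function is written in the variable $x=(1+m)/2$. It is determined there by the condition $P(x)=P(1-x)$, where
$$P(x)=\frac x{\sqrt\pi}\,\frac{\Gamma\big(\frac12+\frac x2\frac{dS}{dx}\big)}{\Gamma\big(1+\frac x2\frac{dS}{dx}\big)}.$$
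In our notation $x=u/\lambda$, $1-x=-v/\lambda$ and $dS/dx=2\lambda$. Hence $P(x)=\varphi(u)/(\sqrt\pi\lambda)$ and $P(1-x)=-\varphi(v)/(\sqrt\pi\lambda)$, and their condition is exactly (5.2). Formula (7.2) thus proves their ansatz for $f_M$. By (7.3), the integral (5.7) is the constant $G$ that they computed numerically.

They also consider the enhancement factor $E$, which is the ratio of $C$ to the amplitude $\Gamma(\alpha+\frac12)/(\sqrt\pi\,\Gamma(\alpha))$ of the beta law with the same exponent. Equations (6.8) and (6.9) give
$$E=\frac{2\,(\alpha/e)^\alpha}{\Gamma(\alpha+\frac12)}\,e^{G\alpha}\,r(\alpha)=\sqrt{\frac2\pi}\;e^{G\alpha}\,\big(1+O(1/\alpha)\big).$$

Since $E=1$ for the arcsine law, we have $r(\frac12)=\sqrt{e/2}\;e^{-G/2}$. With their value of $G$, this is about $0.84$. Monotonicity then confines $r(\alpha)$ between this number and $1$ for all $\alpha\ge\frac12$. For $\alpha=1$, it places $E$ between about $1.34$ and $1.60$, consistently with their extrapolated value $1.443$.

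## 10 Summary and discussion

The integral equation of [5] has been solved for all values of $\alpha$ by the series (3.6). The series converges because the Stieltjes transform can be continued through its cut, into a domain that does not depend on $\alpha$.

The regimes where this series is inefficient are covered by separate results. Formula (6.8) gives the persistence amplitude within optimal universal constants. Formula (7.2) gives the density for large $\alpha$ with a relative error that vanishes uniformly. Section 8 shows that $\alpha=1$ marks a change of behaviour at the edges, but not the onset of unimodality.

Some questions remain open. We have no closed form for $r(\alpha)$, and the constant in the error bound for (3.6) is not explicit. For fixed $\alpha<2$, we have proved the edge law only in its integrated form (6.7). Nor have we determined the shape of the density for $\alpha\le1$, $\alpha\neq\frac12$, or for $\alpha_*\le\alpha<2$. We expect a single transition to unimodality in the latter range, but have not proved it.

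## Appendix A. Continuation through the cut

We prove Property A by sweeping the lens $V$ with a family of convex sets. For $z\in V$ and $0\le\delta\le1$, put
$$d(z)=(2-|z-1|)(2-|z+1|),\qquad D_\delta=\{z\in V:\ d(z)>\delta\},\qquad\Omega_\delta=\mathbb H\cup D_\delta.$$
The function $\ln d$ is concave, and $d$ reaches its maximum $1$ only at the origin. Each $D_\delta$ is thus convex and symmetric about the real axis. We have $\Omega_1=\mathbb H$ and $\Omega_0=\mathbb H\cup V$. The logarithms $\ell_\pm(z)=\ln(z\mp1)$ are holomorphic on $\Omega_0$.

### A.1 Continuation of the integrals

Assume that $R$ extends holomorphically to $\Omega_\delta$.

Along a circle centred at one of the points $\pm1$, the distance to the other point increases as one moves away from the nearest point of the circle. Each such circle therefore meets $\Omega_\delta$ in a single arc. In other words, the open set $\ell_\pm(\Omega_\delta)$ contains the strip $0<\operatorname{Im}\ell<\pi$, and meets every vertical line in an interval. Its part to the right of any vertical line is simply connected.

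Call a path from $z\in\Omega_\delta$ to infinity *admissible* for $I_\pm$ if it stays in $\Omega_\delta$, satisfies $|x\mp1|>|z\mp1|$ after its starting point, and ends along a ray in $\mathbb H$. Such paths exist. In the variable $\ell_\pm$, one may take an almost vertical segment followed by a horizontal half-line.

The function $g$ is holomorphic for $\operatorname{Re}\ell>0$. It has an integrable singularity at the origin and decays exponentially, while $R(x)=O(1/x)$ at infinity. The integral (3.1) is therefore the same along all admissible paths. Translating a path in the variable $\ell_\pm$ shows that it is holomorphic in $z$.

Hence $I_\pm$ extend to $\Omega_\delta$, and (3.3) remains true there by the identity theorem.

### A.2 Crossing a boundary point

Assume now $\delta>0$, and let $z_0\in V$ satisfy $d(z_0)=\delta$ and $\operatorname{Im}z_0\le0$. We show that $R$ extends to a neighbourhood of $z_0$.

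Take a small disc $\Delta\subset V$ centred at $z_0$. On $\Delta\times\Delta$, the two kernels in (3.1), including the factor $2\alpha/\pi$, are branches of $(x-z)^{-1/2}a_\pm(z,x)$. Here the $a_\pm$ are holomorphic, and
$$a_\pm(z,z)^2=\frac{2\alpha}{\pi^2}(z\mp1).\tag{A.1}$$

Let $U_0=\Delta\cap\mathbb H$ if $z_0$ is real, and $U_0=\Delta\cap D_\delta$ otherwise. This is an open convex subset of $\Omega_\delta$, with $z_0$ on its boundary. It contains points $z_\pm$ such that
$$\operatorname{Re}\frac{z_\pm-z}{z\mp1}>0\tag{A.2}$$
at $z=z_0$. This is clear if $z_0$ is real. If it is not, the gradients of $|z-1|$ and $|z+1|$ at $z_0$ are linearly independent. One can then increase either distance while decreasing the other fast enough for $d$ to increase.

Choose $z_1\in U_0$, off the two lines through $z_0$ and $z_\pm$, and so close to $z_0$ that (A.2) holds on the segment $[z_1,z_0]$.

Let $z$ be an interior point of this segment. By (A.2), an admissible path for $I_\pm(z)$ is formed by $[z,z_\pm]$ followed by a fixed admissible path from $z_\pm$. The triangle with vertices $z$, $z_1$, $z_\pm$ lies in $U_0$, and the kernel is singular there only at the vertex $z$. We may therefore replace $[z,z_\pm]$ by $[z,z_1]\cup[z_1,z_\pm]$. Equation (3.3) becomes
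$$\int_z^{z_1}dx\,\frac{a(z,x)R(x)}{\sqrt{x-z}}=q(z).\tag{A.3}$$
Here $a=a_++a_-$, once the signs of the branches have been absorbed in $a_\pm$. Whatever these signs are, (A.1) shows that $a(z,z)\neq0$.

The function $q$ equals $2$ minus two integrals over fixed paths starting at $z_1$. On these paths the kernels stay regular for all $z\in(z_1,z_0]$, including $z=z_0$. So $q$ is analytic along $(z_1,z_0]$. Near $z_1$, the left side of (A.3) is $\sqrt{z_1-z}$ times a holomorphic function. Hence $q(z)=\sqrt{z_1-z}\,\tilde q(z)$, with $\tilde q$ holomorphic in a convex neighbourhood $U\subset\Delta$ of $[z_1,z_0]$.

Applying Abel's half-integration to (A.3), we obtain
$$\int_z^{z_1}dx\,\tilde a(z,x)R(x)=(z_1-z)\int_0^1dt\,\sqrt{\frac{1-t}t}\;\tilde q\big(z+t(z_1-z)\big),$$
where
$$\tilde a(z,x)=\int_0^1dt\,\frac{a\big(z+t(x-z),x\big)}{\sqrt{t(1-t)}},\qquad\tilde a(z,z)=\pi a(z,z)\ne0.$$
Differentiating with respect to $z$ gives a Volterra equation of the second kind for $R$, whose kernel and source are holomorphic in $U$. Its Picard series converges locally uniformly in $U$. By uniqueness, the sum coincides with $R$ on $[z_1,z_0)$.

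A small disc centred at $z_0$ meets $\Omega_\delta$ in a connected set. The sum of the Picard series is therefore an extension of $R$ to such a disc.

### A.3 End of the proof

Let $\delta$ be the infimum of the levels for which $R$ extends to $\Omega_\delta$. Then $R$ extends to $\Omega_\delta$ itself. Suppose that $\delta>0$.

Section A.2 provides an extension to a disc around each point $z_0$. Divide the radii of these discs by three. If two of the reduced discs overlap, the smaller one lies in the original disc of the larger one, and meets $\Omega_\delta$. The extensions are therefore consistent.

Together with $\Omega_\delta$, the reduced discs cover the compact set $\{d\ge\delta\}$. They thus cover $D_{\delta'}$ for some $\delta'<\delta$, which is a contradiction. Hence $R$ extends to $\Omega_0$, and so do $I_\pm$, by section A.1.

## Appendix B. Decay of the tilted characteristic function

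We prove Property B with a modified norm, of the kind used in the theory of hypocoercivity [14]. We may assume $k>0$. For $s=e^T\le1$, set
$$\psi=e^{-\alpha K(s\lambda)}\,\Psi\big(\alpha s(\lambda+ik),\cdot\big),\qquad\nu=sk.$$
By (6.1), $\dot\psi=\alpha(A-\Lambda+i\nu\sigma)\psi$, where all spectral quantities are taken at the field $s\lambda$. Write again $\psi=c\chi+\rho$, and let $N=\|\psi\|^2=|c|^2+\|\rho\|^2$. By (5.8),
$$\dot N\le-\alpha\|\rho\|^2.\tag{B.1}$$

Let $\omega$ be the real normalized eigenfunction associated with $\Lambda_1$. In zero field $\omega=y$, and $(\omega,\sigma\chi)=\sqrt{2/\pi}$. We can thus fix $\lambda_*\in(0,1]$ such that $(\omega,\sigma\chi)\ge\frac12$ for all fields up to $\lambda_*$. We work in the window
$$s\le s_*=\frac{\lambda_*}{1+\lambda}.$$
There $\Lambda-\Lambda_1$ is bounded, and $\|\dot\chi\|+\|\dot\omega\|=O(s\lambda)$.

The projection $c_1=(\omega,\psi)$ satisfies $|c_1|\le\|\rho\|$. We have
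$$|\dot c|\le\big(\alpha\nu+O(s\lambda)\big)\sqrt N,$$
$$\dot c_1=-\alpha(\Lambda-\Lambda_1)c_1+i\alpha\nu\big[(\omega,\sigma\chi)\,c+(\omega,\sigma\rho)\big]+O\big(s\lambda\sqrt N\big).$$
For $Q=\operatorname{Im}(\bar c\,c_1)$, this gives
$$\dot Q\ge\tfrac12\alpha\nu|c|^2-C_1\alpha(1+\nu)\sqrt N\,\|\rho\|-C_1s\lambda N,$$
where $C_1$ is an absolute constant.

Put $\beta=\nu/(1+\nu^2)$, so that $\beta\le\frac12$, $\nu\beta\le1$ and $\beta^2(1+\nu)^2\le2\nu\beta$. Multiplying by $\beta$ and bounding the cross term by a sum of squares, we get
$$\beta\dot Q\ge\tfrac14\alpha\nu\beta N-C_2\alpha\|\rho\|^2-C_1s\lambda N,\tag{B.2}$$
with an absolute constant $C_2\ge1$.

Since $|Q|\le N/2$, the modified norm $\tilde N=N-\beta Q/C_2$ lies between $\frac34N$ and $\frac54N$. The terms in $\|\rho\|^2$ cancel between (B.1) and (B.2), leaving
$$\frac{d\tilde N}{dT}\le\Big(-\frac{\alpha\nu\beta}{5C_2}+\frac43\big(C_1s\lambda+|\dot\beta|\big)\Big)\tilde N.$$
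Over the window,
$$\int dT\,s\lambda\le1,\qquad\int dT\,|\dot\beta|\le1,\qquad\int dT\,\nu\beta=\tfrac12\ln(1+k^2s_*^2).$$
As $\tilde N\to1$ for $T\to-\infty$, it follows that $N(s_*)$ is at most an absolute constant times $(1+k^2s_*^2)^{-\alpha/(10C_2)}$.

By (B.1), $N$ does not increase between $s_*$ and $1$. At $s=1$, we have
$$e^{-\alpha K(\lambda)}\big|\langle e^{\alpha(\lambda+ik)M}\rangle\big|=|(1,\psi)|\le\sqrt N.$$
This proves (7.1).
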